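\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Birational Fano--Mori contractions]{Birational Fano--Mori contractions of nef-value greater than $n-3$}
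\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Z$ be a birational local contraction of a terminal variety of dimension $n\ge4$, supported by $K_X+\tau L$, where $L$ is an $f$-ample Cartier divisor and $\tau>n-3$.

We classify these contractions in terms of their three-dimensional sections, with no hypothesis on the index of $X$ or on the singularities of $Z$. Every birational Fano--Mori contraction of a terminal threefold is such a section. Flips, and contractions of a divisor to a curve, correspond bijectively to the extensions of the flipped, respectively contracted, threefold. For a divisor contracted to a point we give the equations of all the lifts of a threefold weighted blow-up, and we decide which of them have a smooth target.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex variety of dimension $n\ge4$ with terminal singularities and let $f:X\to Z$ be a birational local contraction supported by $K_X+\tau L$ (see Section \ref{notation}). Andreatta and Tasin showed that an elementary contraction with $\tau>n-2$ is a weighted blow-up of a smooth point \cite{AT14}, and they began the classification in the range $\tau>n-3$ \cite{AT16}. In that range they proved that $k:=n-3$ general sections $t_1,\dots,t_k$ of $L$ cut out a terminal threefold $Y$, on which $f$ induces a contraction $g:Y\to W$ supported by $K_Y+\e L$, with $\e=\tau-k>0$. We then call $X$ an \emph{extension} of $(Y,L)$ (Definition \ref{ext}).

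To finish the classification one has to find out which threefold contractions can be extended, and in which ways. This is the purpose of the present paper. In the following statements $g:Y\to W$ is any birational local contraction of a terminal threefold, supported by $K_Y+\e L$ with $\e>0$. The first result turns the question into algebra; note that sections of \emph{all} multiples of $L$, positive and negative, are used.

\begin{theorem}\label{cone}
Set $R=\bigoplus_{m\in\Z}H^0(Y,mL)$. The rules
$$A=\bigoplus_{m\in\Z}H^0(X,mL),\qquad X=\Proj A_{\ge0}\longrightarrow Z=\Spec A_0$$
give a bijection between the $n$-dimensional extensions of $(Y,L)$ and the finitely generated $\Z$-graded $\C$-algebras $A$ equipped with a regular sequence $t_1,\dots,t_k\in A_1$ and an isomorphism $A/(t_1,\dots,t_k)\cong R$.

In particular every $(Y,L)$ has an extension in every dimension, the \emph{trivial} one given by $A=R[t_1,\dots,t_k]$.
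\end{theorem}

Our main result covers all contractions with fibres of dimension at most $n-2$, hence all flips and all contractions of a divisor to a curve. Let $Y^+\to W$ be the canonical model of $Y$ over $W$: it is the flip if $g$ is small, and it is $W$ if $g$ is divisorial. An extension of $Y^+$ is, roughly speaking, an $n$-fold in which $Y^+$ is the complete intersection of $k$ sections of $L$ (Definition \ref{ext+}). It turns out that each of them comes from a terminal Fano--Mori contraction, with no further condition.

\begin{theorem}\label{flips}
Assume that the fibres of $g$ have dimension at most one.
\begin{itemize}
\item[A)] Passing to the canonical model is a bijection from the extensions of $(Y,L)$ to the extensions of $(Y^+,L)$. Its inverse sends $X^+\to Z$ to the blow-up of $Z$ along the fractional ideal
$$\{s\in H^0(X^+,L):\ s_{|Y^+}\in H^0(Y,L)\}.$$
\item[B)] If $g$ is small, then every extension $f$ is small, its exceptional locus has pure dimension $n-2$, and its flipped locus is the flipped curve of $Y$. The extensions are unobstructed. Their parameters of order $j$ are the deformations of the singular points of $Y^+$ with a given character, together with $H^1(Y^+,T_{Y^+}(-jL))$ (see Proposition \ref{parameters}).
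\end{itemize}
\end{theorem}

When a divisor is contracted to a point a condition does appear, and it is an inequality on weights.

\begin{theorem}\label{points}
Assume that $g$ contracts a divisor $E$ to a point, with $L\equiv-cE$, and that it is a weighted blow-up of complete intersection type (Definition \ref{ci}) of
$$(\f_1=\dots=\f_s=0)\subset\C^{s+3}/\mu_r,$$
with weights $\sigma$ and $\wt\f_i=d_i$. Then every extension of $(Y,L)$ is, over the completion of $Z$, the blow-up with weights $(\sigma,c,\dots,c)$ of
$$\Big(\f_i(x)+\sum_{|\alpha|\ge1}t^\alpha h_{i\alpha}(x)=0,\ \ 1\le i\le s\Big)\subset(\C^{s+3}\times\C^k)/\mu_r .$$
Here $\mu_r$ acts on the $t_j$ by the character of $g_*L$, the equations are semi-invariant, and
$$\wt h_{i\alpha}\ge d_i-|\alpha|c.$$
Conversely any such choice of the $h_{i\alpha}$ is realized, to any given order in $t$, by an extension defined over an \'etale neighbourhood of $g(E)$.
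\end{theorem}

For a smooth target we obtain the following counterpart of Kawakita's theorem \cite{Kaw01}. The case of a point at which $W$ is smooth is \cite[Theorem 1.2.A]{AT16}.

\begin{corollary}\label{smooth}
\begin{itemize}
\item[A)] The divisorial contractions of terminal $n$-folds with $\tau>n-3$ onto a curve $\Gamma$ in a smooth germ $Z$ are exactly the following. Take a terminal complete intersection threefold $W\subset Z$, a divisorial contraction $Y\to W$ of a terminal threefold taking $E$ onto $\Gamma$, and an integer $b>0$ such that $bE$ is Cartier. Blow up $Z$ along the subscheme of $W$ defined by the symbolic power $I_{\Gamma/W}^{(b)}$. The nef-value is $n-3+1/b$.
\item[B)] Let $g$ be as in Theorem \ref{points}, with $W$ singular. If $r>1$, no extension has a smooth target. If $r=1$, let $\sum\lambda_i\f_i$ be the nonzero constant combination, unique up to a scalar, which has no linear part, and set $d=\min\{d_i:\lambda_i\ne0\}$. Then an extension with smooth target exists \'etale locally if and only if $c\ge d$. For $s=1$ it is formally unique: it is the blow-up with weights $(\sigma,c,\dots,c)$ of
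$$\C^n\cong(t_1=\f_1(x))\subset\C^{n+1},$$
and it is a weighted blow-up in coordinates of $\C^n$ if and only if $c=d$.
\end{itemize}
\end{corollary}

Small contractions with $\tau>n-3$ were studied in \cite[Theorem 1.2.B]{AT16} for $X$ of index at most two; there $\tau$ and the exceptional locus are found. We show that in that case the whole contraction is the trivial extension (Corollary \ref{two}), whereas in higher index $\tau$ takes every rational value in $(n-3,n-2)$ and the exceptional locus can have any number of components. For a divisor contracted to a curve, \cite[Theorem 1.2]{AT14} gives the weighted blow-up over the general point of the curve and recovers $X$ from it by symbolic powers; what can happen over the special points was left open. Andreatta \cite{And18} proved that a weighted blow-up structure lifts from an ample divisor when the centre is an isolated $\Q$-factorial singularity. Theorem \ref{points} removes this hypothesis and adds the equations and the converse.

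Our classification is relative to dimension three, and by Theorem \ref{cone} it has to contain the three-dimensional one. The presentation of $g$ assumed in Theorem \ref{points} is the one in which threefold contractions to a point are listed in the work of Kawamata, Hayakawa, Kawakita and Yamamoto; see \cite{Kaw05} and \cite[Theorem 2.11]{Ch23}. For discrepancy one over $cD$ and $cE$ points the lists rest on preprints of Hayakawa. We do not use their completeness in any proof. Contractions of fibre type are not treated.

The description of a flip by a $\Z$-graded ring is due to Reid \cite{Re92} (see also \cite{Br99}), and the relation between extensions and deformations of negative weight goes back to Pinkham \cite{Pi74}. We add two observations. The spectrum of this ring is terminal, so that all its deformations give terminal contractions. Moreover the vanishing theorem on $Y^+$ lifts sections up to degree one, which for one-dimensional fibres is exactly the degree in which the ring is generated on the side of $Y$.

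\section{Notation}\label{notation}

We work over $\C$ and follow \cite{KM98} for discrepancies and singularities of pairs.

A \emph{birational local contraction} is a projective birational morphism $f:X\to Z$ of normal varieties, with $Z$ affine, together with a closed point $z\in Z$. We put $F=f^{-1}(z)$ and denote the exceptional locus by $E_X$. Everything is a germ at $z$: we may always \emph{shrink}, that is invert a function on $Z$ which does not vanish at $z$. Bijections are meant between isomorphism classes of germs. Our standing hypothesis, for $f:X\to Z$ as well as for $g:Y\to W$, is:

\begin{enumerate}
\item[$(\star)$] $X$ is terminal, $\dim F>0$, $L$ is an $f$-ample Cartier divisor, and $K_X+\tau L\equiv_f0$ for a rational number $\tau>0$, the \emph{nef-value}.
\end{enumerate}

We do not assume that $X$ is $\Q$-factorial or that $f$ is elementary. By the base point free theorem $K_X+\tau L\sim_\Q0$ after shrinking. By Kawamata--Viehweg vanishing $R^if_*\cO_X=0$ for $i>0$, so $Z$ has rational singularities. We call $f$ \emph{divisorial} if $E_X$ is a prime divisor and $K_Z$ is $\Q$-Cartier. Restrictions and birational transforms of $L$ are again denoted by $L$.

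We use the following three theorems.

\begin{theorem}[{\cite[Theorem 1.1]{AT16}}]\label{AT}
Assume $(\star)$ and $\tau>\dim X-3>0$. Then a general $X'\in|L|$ is a terminal variety, and $f_{|X'}$ is a local contraction supported by $K_{X'}+(\tau-1)L$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{AW93}}]\label{AW}
Assume $(\star)$ and $\dim F\le\tau+1$. Then $L$ is generated by its sections near $F$.
\end{theorem}

\begin{theorem}[{\cite[Chapter VI, 5.2 and 5.3]{Na04}, see also \cite{Ka99}}]\label{Nak}
If an effective Cartier divisor $D$ in a scheme $V$ of finite type over $\C$ has terminal singularities, then $V$ is normal and has terminal singularities near $D$.
\end{theorem}

By Theorem \ref{AW}, if $\tau>n-3$ and $\dim F\le n-2$, then a general threefold section has fibres of dimension at most one.

\begin{definition}\label{ext}
Let $g:Y\to W$ satisfy $(\star)$, with $\dim Y=3$ and nef-value $\e$. An \emph{extension} of $(Y,L)$ of dimension $n=k+3$ is a contraction $f:X\to Z$ satisfying $(\star)$, with sections $t=(t_1,\dots,t_k)$ of $L$ and an identification of their zero scheme with $(Y,L)$, compatible with the marked points. By adjunction $\tau=k+\e$.
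\end{definition}

By Theorem \ref{AT}, every $f$ as in $(\star)$ with $\tau>n-3>0$ is an extension of a threefold. We set
$$A(X,L)=\bigoplus_{m\in\Z}H^0(X,mL).$$

\begin{lemma}\label{model}
Assume $(\star)$ and let $A=A(X,L)$. Then $A$ is finitely generated, and $A_m=H^0(Z,mL)$ for $m\le0$. The canonical model $X^+=\Proj\bigoplus_{m\ge0}A_{-m}$ is terminal and small over $Z$, and $-L$ is $\Q$-Cartier and ample on it.
\end{lemma}

\begin{proof}
The equality is the negativity lemma \cite[Lemma 3.39]{KM98}. The domain $A_{\le0}$ has a Veronese subring in common with the relative canonical algebra, so it is finitely generated by \cite[Theorem 1.2]{BCHM}. The ring $A_{\ge0}$ is finitely generated because $L$ is ample. The morphism $X^+\to Z$ is small by \cite[Lemma 6.2]{KM98}. Finally, by \cite[Lemma 3.38]{KM98}, discrepancies over $X^+$ are at least those over $X$, and are strictly larger for the divisors contracted by $f$.
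\end{proof}

Write $\cA(X^+)=\bigoplus_{m\in\Z}\cO_{X^+}(mL)$, a sheaf of graded algebras.

\begin{definition}\label{ext+}
An \emph{extension} of $(Y^+,L)$ consists of a birational local contraction $X^+\to Z$ (possibly an isomorphism), a $\Q$-Cartier Weil divisor $L$ on $X^+$ with $-L$ ample, sections $t_1,\dots,t_k$ of $\cO_{X^+}(L)$ which form a regular sequence in $\cA(X^+)$, and a closed embedding $Y^+\subset X^+$, compatible with the marked points, together with an isomorphism $\cA(X^+)/(t)\cong\cA(Y^+)$.
\end{definition}

At a smooth point of $Y^+$ this says that $X^+$ is smooth, $L$ is Cartier and the $t_j$ are part of a system of coordinates. A singular point $P\in Y^+$ is of the form $(\f=0)\subset\C^4/\mu_r$, where the hypersurface is the index one cover \cite{Re87}. Near $P$ every $\Q$-Cartier Weil divisor is a multiple of the canonical class \cite[Corollary 5.2]{Ka88}, so the local sections of $L$ are the semi-invariants of some character $\chi_L$ of $\mu_r$. The local equations of the extensions at $P$ are described in Proposition \ref{parameters}.

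Let $\mu_r$ act diagonally on $\C^N$ and let $\sigma\in\frac1r\Z_{>0}^N$. The weight $\wt h$ of a power series is the least $\sigma$-weight of its monomials. For a germ $Z\subset\C^N/\mu_r$, the \emph{blow-up with weights $\sigma$} is $\Proj\bigoplus_{m\ge0}I_m$, where $I_m\subset\cO_Z$ is generated by the invariant monomials of weight at least $m$.

Suppose that $g$ is divisorial and contracts $E$ to a point of index $r$, and let $\widetilde W$ be the index one cover. For a semi-invariant function $h$ on $\widetilde W$ put $v(h)=\frac1r\ord_E(h^r)$. This filters each eigenspace of $\cO_{\widetilde W}$.

\begin{definition}\label{ci}
We say that $g$ is a \emph{weighted blow-up of complete intersection type} if
$$\widehat\cO_{\widetilde W}=\C[[x_1,\dots,x_{s+3}]]/(\f_1,\dots,\f_s),\qquad \gr_v\cO_{\widetilde W}=\C[x_1,\dots,x_{s+3}]/(\f_1^0,\dots,\f_s^0),$$
where the $x_j$ and the $\f_i$ are semi-invariant, $\sigma=(v(x_j))_j$, and $\f_i^0$ is the part of $\f_i$ of lowest $\sigma$-weight $d_i$.
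\end{definition}

\section{The cone of a contraction}\label{s-cone}

In this section we prove Theorem \ref{cone} and two lemmas on deformations needed later.

Assume $(\star)$, and let $A=A(X,L)$ and $V=\Spec A$, with its action of $\C^*$. Let $\Sigma\subset V$ be the zero set of $A_{>0}$. Since $L$ is ample,
$$U:=V\setminus\Sigma=\Spec_X\bigoplus_{m\in\Z}\cO_X(mL)$$
is a principal $\C^*$-bundle over $X$. As $A=\cO(U)$, the variety $V$ is normal and $\Sigma$ has codimension at least two.

A section of negative degree vanishes on every contracted curve, while outside $E_X$ every $\cO_X(mL)$ is generated by its sections. Hence $E_X$ is the common zero set of $A_{<0}$, and $f(E_X)$ is the zero set of $\sum_{m>0}A_mA_{-m}$. In particular $\mathfrak m_z\oplus\bigoplus_{m\ne0}A_m$ is a maximal ideal. We call the corresponding fixed point $o\in V$ the \emph{vertex}.

We will often use the following remark, valid for any graded algebra with a fixed point $o$. \emph{A closed invariant subset which does not contain $o$ disappears after shrinking.} Indeed its ideal contains a homogeneous element not vanishing at $o$, and such an element has degree zero.

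\begin{proposition}\label{terminal}
The variety $V$ is terminal. Every divisor over $V$ with centre in $\Sigma$ has discrepancy at least $\tau$.
\end{proposition}

\begin{proof}
Let $\pi:N=\Spec_X\bigoplus_{m\ge0}\cO_X(mL)\to X$ and let $X_0\subset N$ be the zero section, so that $U=N\setminus X_0$. We have $K_N+X_0\sim\pi^*K_X$ and $X_0\sim-\pi^*L$. So, for $q$ divisible enough, there is a rational $q$-canonical form $\Omega$ whose divisor on $N$ is $q(\tau-1)X_0$. It has neither zeros nor poles on $U$, hence it generates $\cO_V(qK_V)$. Thus $K_V$ is $\Q$-Cartier. Since $U$ is terminal, it remains to prove the second assertion.

Let $G$ be a divisor over $V$ with centre in $\Sigma$. The morphism $N\to\Spec A_{\ge0}$ is proper, so $G$ has a centre on $N$, and this centre lies in $X_0$. Moreover $G\ne X_0$, because $A_{-1}\ne0$ and its nonzero elements have a pole along $X_0$. The pair $(N,X_0)$ is locally $(X\times\mathbb A^1,X\times\{0\})$, and by resolving $X$ one sees that $a(G,N,X_0)\ge0$. Therefore
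$$a(G,V)=\tfrac1q\ord_G\Omega=a(G,N,X_0)+\tau\ord_G(X_0)\ge\tau.\qedhere$$
\end{proof}

\begin{corollary}\label{slice}
Assume $\tau>1$. Then $\Sigma$ has codimension at least three and $\dim F\ge2$. If $0\ne t\in A_1$ defines $X'\subset X$, then $A/(t)=A(X',L)$.
\end{corollary}

\begin{proof}
A terminal variety is smooth in codimension two. Blowing up a component of $\Sigma$ of codimension two would then give a divisor of discrepancy $1<\tau$. If $\dim F=1$, two sections of a multiple of $L$ have no common zero on $X$ after shrinking. They cut out the nonempty set $\Sigma$, which is impossible.

Finally $V$ is Cohen--Macaulay, hence so is $V'=\Spec A/(t)$. Since $\Sigma$ has codimension at least two in $V'$, we get $A/(t)=\cO(V'\setminus\Sigma)=A(X',L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $(X,L,t)$ be an extension of $(Y,L)$. Apply Theorem \ref{AT} and Corollary \ref{slice} $k$ times, with \emph{general} sections. The set $\Sigma$ does not change in this process, and at the end it has codimension at least two in a fourfold. So $\dim\Sigma\le2$.

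Now return to the given sections. Their zero set in $V$ is the union of $\Sigma$ and of a $\C^*$-bundle $U_Y$ over $Y$, so it has codimension $k$. Hence $t$ is a regular sequence, $A/(t)$ is Cohen--Macaulay of pure dimension four, and $A/(t)=\cO(U_Y)=R$. Clearly $X=\Proj A_{\ge0}$ and $Z=\Spec A_0$.

Conversely, let $A$ be an algebra as in the statement and let $V=\Spec A$. Let $o$ be the vertex of $\Spec R\subset V$. By Proposition \ref{terminal} $\Spec R$ is terminal. Using Theorem \ref{Nak} $k$ times, we see that $V$ is terminal at $o$. After shrinking, $V$ is an irreducible terminal variety of dimension $n+1$.

The zero set $\Sigma$ of $A_{>0}$ equals the zero set of $R_{>0}$, so it has dimension at most two. The group $\C^*$ acts freely on $U=V\setminus\Sigma$. This is clear where some $t_j\ne0$, since $t_j$ has degree one, and the remaining points form the principal bundle $U_Y$. Thus $U$ is a principal $\C^*$-bundle over $X=\Proj A_{\ge0}$. It follows that $X$ is terminal and carries an ample Cartier divisor $L$ with $A=\cO(U)=A(X,L)$. The zero scheme of $t$ is $(Y,L)$.

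The morphism $X\to Z=\Spec A_0$ is birational. Indeed $A_{-m}\ne0$ for all $m>0$, so a quotient of two elements of $A_m$ is also a quotient of two elements of $A_0$. Finally, for $q$ divisible enough and after shrinking, $\cO_V(qK_V)$ is generated by one homogeneous element. So $qK_X$ is linearly equivalent to a multiple of $L$, and adjunction to $Y$ gives $K_X+(k+\e)L\sim_\Q0$.
\end{proof}

\begin{corollary}\label{restrict}
Let $X$ be an extension of $(Y,L)$. Then $E_X\cap Y=E_Y$ and $f(E_X)=g(E_Y)$, and $X^+$ is an extension of $(Y^+,L)$.
\end{corollary}

\begin{proof}
The first equality holds because $A_{<0}\to R_{<0}$ is surjective. The second holds because $A/(A_{\ne0})=R/(R_{\ne0})$. Let $y\in A$ be homogeneous of negative degree. By Lemma \ref{model}, the sections of $\cA(X^+)$ over the affine open set $(y\ne0)$ form the ring $A[1/y]$. Likewise those of $\cA(Y^+)$ form $R[1/y]$. This gives the last assertion.
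\end{proof}

Put $S_N=\C[t]/(t)^{N+1}$, with $\deg t_j=1$. A \emph{formal extension} of $R$ is a compatible system of graded flat $S_N$-algebras $A_{(N)}$, $N\ge0$, with $A_{(0)}=R$. An extension of $(Y,L)$ gives one, namely $A/(t)^{N+1}$.

This system determines $X\times_Z\Spec\widehat\cO_{Z,z}$. To see it, choose homogeneous generators of $A$ vanishing at $o$. By Dickson's lemma, a long enough monomial of fixed degree $m$ in these generators is divisible by a product of $i$ nonconstant monomials of degree zero. So $(t)^N\cap A_m\subset\mathfrak m_z^iA_m$ for $N\gg0$.

\begin{lemma}\label{artin}
Let $(A_{(N)})$ be a formal extension of $R$, and fix $N$. After an \'etale base change of $W$, there is an extension of $(Y,L)$ with $A/(t)^{N+1}\cong A_{(N)}$.
\end{lemma}

\begin{proof}
Write $R=P/(\phi)$, where $P$ is a graded polynomial ring whose origin is $o$ and $\phi$ is a row of homogeneous equations. Let $\rho$ be a homogeneous matrix whose columns generate their relations. By flatness $\phi$ and $\rho$ lift to homogeneous power series $\phi_\infty,\rho_\infty$ in $t$ which present the formal extension and satisfy $\phi_\infty\rho_\infty=0$. Write
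$$\phi_\infty=\phi_N+\sum_{|\alpha|=N+1}t^\alpha\phi_\alpha,\qquad \rho_\infty=\rho_N+\sum_{|\alpha|=N+1}t^\alpha\rho_\alpha,$$
where $\phi_N,\rho_N$ have entries in $Q=P[t]$.

The algebra $Q_0$ is finitely generated and each $Q_m$ is a finite $Q_0$-module. By the remark on monomials above, the entries of $\phi_\alpha,\rho_\alpha$ lie in the completions of these modules at the origin. Once we choose presentations of the finitely many modules involved, $\phi_\infty\rho_\infty=0$ becomes a finite system of polynomial equations over $Q_0$ for the unknowns $\phi_\alpha,\rho_\alpha$. By Artin approximation \cite{Ar69} it has a solution $\phi',\rho'$ over an \'etale neighbourhood $Q_0'$ of the origin.

Set $A=(Q\otimes_{Q_0}Q_0')/(\phi')$. All relations of $\phi$ lift, so $A$ is flat over $\C[t]$ at the vertex. Moreover $A/(t)^{N+1}=A_{(N)}\otimes_{Q_0}Q_0'$. We shrink and apply Theorem \ref{cone}.
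\end{proof}

The next lemma is the equivariant form of an argument of Schlessinger \cite{Sc71}.

\begin{lemma}\label{cover}
Let a diagonalizable group $H$ act on a Cohen--Macaulay affine scheme $\widetilde V$ of finite type over $\C$. Let $G\subset H$ be a finite subgroup which acts freely outside a closed subset of codimension at least three. Let $H$ act on the $t_j$ by a character trivial on $G$. Then taking $G$-invariants identifies the $H$-equivariant deformations of $\widetilde V$ over $S_N$ with the $H/G$-equivariant deformations of $\widetilde V/G$.
\end{lemma}

\begin{proof}
Let $\widetilde V^0$ be the free locus. Given a deformation of $\widetilde V/G$, the \'etale cover $\widetilde V^0\to\widetilde V^0/G$ lifts uniquely to it, together with the action of $H$. By the hypothesis on depth, $H^0(\widetilde V^0,\cO)=\cO(\widetilde V)$ and $H^1(\widetilde V^0,\cO)=0$. By induction on $N$, the global functions on the lifted cover form a flat deformation of $\cO(\widetilde V)$. This construction is inverse to taking invariants, because functions on all these schemes extend across subsets of codimension two.
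\end{proof}

\section{Lifting of flips and of contractions to curves}\label{s-flips}

Throughout this section the fibres of $g:Y\to W$ have dimension at most one, and $R=A(Y,L)$.

\begin{lemma}\label{one}
We have $R_m=R_1^m$ for $m\ge1$, and $H^1(Y^+,mL)=0$ for $m\le0$.
\end{lemma}

\begin{proof}
By Theorem \ref{AW}, generators of the $R_0$-module $R_1$ give an exact sequence
$$0\to\mathcal K\to\cO_Y^{\oplus p}\to\cO_Y(L)\to0.$$
Since $H^1(\cO_Y)=0$, we have $H^1(\mathcal K)=0$. The sheaf $\mathcal K(mL)$ is a quotient of a sum of copies of $\mathcal K$, and $H^2$ vanishes for all coherent sheaves on $Y$. So $H^1(\mathcal K(mL))=0$ for $m\ge0$, which gives $R_1R_m=R_{m+1}$.

By Corollary \ref{slice} we have $\e\le1$. Hence for $m\le-1$ the divisor $mL-K_{Y^+}\equiv(m+\e)L$ is nef on $Y^+$, and Kawamata--Viehweg vanishing applies. For $m=0$ we use that $Y^+$ and $W$ have rational singularities.
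\end{proof}

\begin{proof}[Proof of Theorem \ref{flips}.A]
By Corollary \ref{restrict} the map is well defined. Let $X^+\to Z$ be any extension of $(Y^+,L)$. For $0\le i\le k$ set
$$\cA^i=\cA(X^+)/(t_1,\dots,t_i),\qquad B^i=H^0(X^+,\cA^i).$$
Thus $\cA^k=\cA(Y^+)$, and for $i<k$ we have exact sequences
\begin{equation}\label{seq}
0\to\cA^i_{m-1}\xrightarrow{\ t_{i+1}\ }\cA^i_m\to\cA^{i+1}_m\to0.
\end{equation}

\emph{Step 1: the map $B^i_m\to B^{i+1}_m$ is surjective for $m\le1$.}
It suffices to show that $H^1(\cA^i_m)=0$ for $m\le0$. For $i=k$ this is Lemma \ref{one}. If it holds for $i+1$, then $H^1(\cA^i_{m-1})\to H^1(\cA^i_m)$ is surjective for all $m\le0$. These groups vanish for $m\ll0$, since $-L$ is ample, so the claim holds for $i$.

\emph{Step 2: definition of subrings $A^i\subset B^i$.}
If $g$ is small, then $B^k=R$ and we take $A^i=B^i$. In general, every exceptional divisor of $g$ lies over a curve $\Gamma\subset W$. Cut $W$ by a general hyperplane and apply Castelnuovo's theorem. We find that at the generic point $\eta$ of $\Gamma$ the threefold $W$ is smooth and $g$ is the blow-up of $\Gamma$. The degree of $L$ on a fibre of this blow-up is the integer $b=1/\e$.

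We regard $\eta$ as a point of $Y^+$. There $L$ has a local generator $e$ on $X^+$. The local ring of $\cA^i_0$ at $\eta$ is regular, with parameters
$$u_1,\ u_2,\ t_{i+1}/e,\ \dots,\ t_k/e,$$
where $u_1,u_2$ lift parameters of $\cO_{W,\eta}$. Let $v^i_\eta$ be the monomial valuation with weights $(1,1,b,\dots,b)$. Define
$$A^i_m=\{s\in B^i_m:\ v^i_\eta(s/e^m)\ge mb\ \text{ for all such }\eta\}.$$
Then $A^i$ is a graded subring of $B^i$ which contains the $t_j$, it agrees with $B^i$ in degrees $\le0$, and $A^k=R$. Restriction maps $A^i$ to $A^{i+1}$. By \eqref{seq} and the equality $v^i_\eta(t_{i+1}/e)=b$, its kernel is $t_{i+1}A^i$.

In degree one the condition at $\eta$ reads
$$s/e\in(u_1,u_2)^b+(t_{i+1}/e,\dots,t_k/e).$$
Hence $A^i_1$ is the full preimage of $A^{i+1}_1$ in $B^i_1$. By Step 1, $A^i\to A^{i+1}$ is surjective in degrees $\le1$.

\emph{Step 3: surjectivity in all degrees.}
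We show by descending induction on $i$ that $A^i_m=(A^i_1)^m$ for $m\ge1$. For $i=k$ this is Lemma \ref{one}. If it holds for $i+1$, then $A^i\to A^{i+1}$ is surjective in every degree. Therefore
$$A^i_m=(A^i_1)^m+t_{i+1}A^i_{m-1},$$
and we conclude by induction on $m$.

It follows that $A:=A^0$ is generated by the finitely generated algebra $B^0_{\le0}$ and the finite $A_0$-module $A_1$. Moreover $t$ is a regular sequence in $A$, with quotient $R$. By Theorem \ref{cone}, $X=\Proj\bigoplus_{m\ge0}A_1^m$ is an extension of $(Y,L)$. It is the blow-up in the statement. Its canonical model is $X^+$, because $A_{\le0}=B^0_{\le0}$.

\emph{Step 4: uniqueness.}
Suppose that $X^+$ is the canonical model of an extension $X'$, and let $A'=A(X',L)\subset B^0$. By Lemma \ref{model}, $A'$ and $A$ agree in degrees $\le0$. We have $A_1'\subset A_1$, and both are extensions of $R_1$ by $\sum t_jA_0$, so they are equal. Finally $A'/(t)=R$ gives $A'_m=(A_1')^m$ as in Step 3. Thus $A'=A$.
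\end{proof}

We now determine the extensions of $Y^+$ when $g$ is small. By an \emph{extension of order $N$} we mean a graded flat deformation of $\cA(Y^+)$ over $S_N$. For a singular point $P=(\f=0)/\mu_r$ of $Y^+$, let $\chi_\f$ be the character of $\f$, and let
$$T_{P,j}\subset\C[[x_1,\dots,x_4]]/(\f,\partial_1\f,\dots,\partial_4\f)$$
be the eigenspace of the character $\chi_\f\chi_L^{-j}$. We write $T_{Y^+}(-jL)$ for the reflexive hull of $T_{Y^+}\otimes\cO(-jL)$.

\begin{proposition}\label{parameters}
Assume that $g$ is small. For $j\ge1$ there is an exact sequence of finite dimensional vector spaces
$$0\to H^1(Y^+,T_{Y^+}(-jL))\to T_j\to\bigoplus_PT_{P,j}\to0$$
with the following properties.
\begin{itemize}
\item[(i)] Every extension of order $j-1$ lifts to order $j$, and its lifts form a principal homogeneous space under $T_j\otimes\C[t]_j$. An element $\psi\otimes t^\alpha$ of $T_{P,j}\otimes\C[t]_j$ adds $t^\alpha\psi$ to the local equation at $P$.
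\item[(ii)] Every extension of finite order is induced, after an \'etale base change of $W$, by an extension $X$ of $(Y,L)$.
\item[(iii)] The extensions of finite order induced by $X$ determine $X\times_Z\Spec\widehat\cO_{Z,z}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We have to describe the $\C^*$-equivariant deformations of $U^+=\Spec_{Y^+}\cA(Y^+)$. Over the smooth locus of $Y^+$ this variety is smooth. Over a small affine neighbourhood of $P$, with index one cover $\widetilde Y$, it is $(\widetilde Y\times\C^*)/\mu_r$. By Lemma \ref{cover}, its deformations there are the $\mu_r$-equivariant deformations of $\widetilde Y$ in which the parameters have character $\chi_L$. Since $\widetilde Y$ is an isolated hypersurface singularity, they are unobstructed, and in order $j$ they are governed by $T_{P,j}$.

The invariant part of $T_{U^+}$, twisted by $-jL$, is an extension of $T_{Y^+}(-jL)$ by $\cO_{Y^+}(-jL)$. By Lemma \ref{one} its $H^1$ is $H^1(T_{Y^+}(-jL))$. Its $H^2$ vanishes, because the fibres of $Y^+\to W$ have dimension at most one. Cover $Y^+$ by affine open sets whose overlaps are smooth. Any local lifts are isomorphic on the overlaps, and the obstruction to gluing them lies in this $H^2$. So (i) follows, the displayed sequence being the degree $-j$ part of the usual local-to-global sequence for first order deformations of $U^+$.

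(ii) By (i), the given extension is part of a compatible system $(\cA_{(N)})_{N\ge0}$. Put $A_{(N)}=H^0(\cA_{(N)})$; as $g$ is small, $A_{(0)}=R$. We claim that
$$0\to R\otimes\C[t]_N\to A_{(N)}\to A_{(N-1)}\to0$$
is exact for all $N\ge1$. The obstruction to lifting an element of degree $m$ lies in $H^1(Y^+,(m-N)L)\otimes\C[t]_N$, which is zero for $m\le1$. By induction $A_{(N-1)}/(t)=R$, so by Lemma \ref{one} the algebra $A_{(N-1)}$ is generated in degrees $\le1$. This proves the claim. Hence $(A_{(N)})$ is a formal extension of $R$, and Lemma \ref{artin} applies.

(iii) If the system $(\cA_{(N)})$ comes from $X$, then $A(X,L)/(t)^{N+1}\to A_{(N)}$ is a morphism of flat deformations of $R$, hence an isomorphism. We saw in Section \ref{s-cone} that these algebras determine $X$ over the completion of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flips}.B]
Let $g$ be small. The zero set of $R_{<0}$ in $\Spec R$ is contained in the union of $\Sigma$ and of the bundle over $E_Y$, so it has dimension at most two. After shrinking, every component of the zero set of $A_{<0}$ passes through $o$, and therefore has dimension at most $k+2$. Hence $\dim E_X\le n-2$.

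The sections $t_j$ vanish on every curve contracted by $X^+\to Z$, because $L$ is negative on it. So the flipped loci of $X$ and $Y$ coincide. In particular, after shrinking, two sections of a negative multiple of $L$ have no common zero on $X^+$. On $X$ they cut out $E_X$, so each component of $E_X$ has dimension at least $n-2$. The remaining assertions are Proposition \ref{parameters}.
\end{proof}

\begin{corollary}\label{two}
Let $f$ be a small contraction with $\tau>n-3>0$, where $X$ is terminal, $\Q$-factorial and of index at most two. Then, over the completion of $Z$, $f$ is the trivial extension of its general threefold section.
\end{corollary}

\begin{proof}
We have $\e=1/2$ by Theorem \ref{flips}.B and \cite[Theorem 1.2.B]{AT16}. By \cite[Section 4]{KM92}, $Y^+$ is smooth and the flipped curve $C^+\cong\PP^1$ has normal bundle $\cO(-1)\oplus\cO(-2)$ or $\cO\oplus\cO(-3)$. Thus $K_{Y^+}\cdot C^+=1$ and $-L\cdot C^+=2$.

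For $j\ge1$ and $i\ge0$, the sheaf $T_{Y^+}(-jL)\otimes I_{C^+}^i/I_{C^+}^{i+1}$ is then filtered by line bundles of degree at least $-1$. By the theorem on formal functions $T_j=0$ for all $j\ge1$. We conclude by Proposition \ref{parameters}.
\end{proof}

\begin{example}
Let $0<a<r$ be coprime. The action of $\C^*$ on $\C^4$ with weights $(1,r,-1,-a)$ gives a terminal threefold flip with $-K_Y=\cO(r-a)$, and $L=\cO(r)$ is Cartier. Its trivial extension has weights $(1,r,\dots,r,-1,-a)$ and $\tau=n-2-a/r$. So every rational number in $(n-3,n-2)$ is the nef-value of a terminal flip.
\end{example}

\begin{example}
Let $m\ge3$ and let $p(x_2,x_3)$ be a product of $m-1$ pairwise non-proportional linear forms. Let $\C^*$ act with weights $(m,1,1,-1,-1)$ on the coordinates $x_1,x_2,x_3,y_1,y_2$, and consider, as in \cite{Br99}, the hypersurface $x_1y_1=p(x_2,x_3)$. The quotient $Y$ of its open subset $(x\ne0)$ has a single singular point, of type $\frac1m(1,1,-1)$. We have $-K_Y=\cO(1)$, and $L=\cO(m)$ is Cartier. The flip $Y^+$ has the Gorenstein point $x_1y_1=p(x_2,x_3)$ in the chart $y_2=1$.

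Smoothing this point to first order gives the extension
$$x_1y_1=p(x_2,x_3)+t_1y_2,\qquad \wt t_1=\dots=\wt t_k=m.$$
By Theorem \ref{cone}, $X$ is terminal and $\tau=n-3+1/m$. The exceptional locus $(y_1=y_2=p=0)$ is a union of $m-1$ copies of $\PP^{n-2}$. The flip replaces it by a single $\PP^1$ in a smooth $n$-fold.
\end{example}

\section{Lifting of contractions to points}\label{s-points}

\begin{proof}[Proof of Theorem \ref{points}]
For each character $\chi$ of $\mu_r$, the values of $v$ on the eigenspace $\cO_{\widetilde W,\chi}$ lie in one coset of $\Z$ in $\Q$. Let $\Lambda$ be the group of pairs $(\lambda,\chi)$ with $\lambda$ in that coset, and set
$$\widetilde R=\bigoplus_{(\lambda,\chi)\in\Lambda}\{h\in\cO_{\widetilde W,\chi}:v(h)\ge\lambda\}.$$
The group $\Lambda$ has rank one. It is the group of divisor classes on $Y$ generated by $K_Y$ and $E$, and the summands of $\widetilde R$ are the spaces of sections of these classes. The class of $L$ is $(c,\chi_L)$. So $R=\widetilde R^G$, where $G=\Hom(\Lambda/\Z L,\C^*)$ is a finite subgroup of $H=\Hom(\Lambda,\C^*)$.

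Let $u\in\widetilde R$ be the function $1$, placed in degree $\lambda=-1$. Then $\widetilde R/(u)=\gr_v\cO_{\widetilde W}$ and $\widetilde R/(u-1)=\cO_{\widetilde W}$. By Definition \ref{ci}, over the completion of $W$ the ring $\widetilde R$ is generated by $u$ and the $x_j$, with equations
$$\Phi_i(x,u)=u^{-d_i}\f_i(u^{\sigma_1}x_1,\dots,u^{\sigma_{s+3}}x_{s+3}),\qquad 1\le i\le s.$$
In particular, after shrinking, $\widetilde V=\Spec\widetilde R$ is a local complete intersection, smooth away from the fibre over $g(E)$.

The finite morphism $\widetilde V\to\Spec R$ is a principal $G$-bundle over the part of $U_Y$ which lies over the smooth locus of $Y$. The complement of this part has codimension at least two, so $\widetilde V$ is normal. By purity, the morphism is a principal bundle over the whole smooth locus of $\Spec R$. By Proposition \ref{terminal} the singular locus of $\Spec R$ has codimension at least three. Thus, by Lemma \ref{cover}, the formal extensions of $R$ are the $G$-invariants of the $\Lambda$-graded formal deformations of $\widetilde R$ with $\deg t_j=(c,\chi_L)$.

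These deformations are unobstructed. The graded pieces of $T^1(\widetilde R)$ are modules of finite length over $\cO_W$, so the deformations do not change when we complete $W$. They are therefore given by the equations
\begin{equation}\label{eq}
\Phi_i(x,u)+\sum_{|\alpha|\ge1}t^\alpha H_{i\alpha}(x,u)=0,
\end{equation}
where $H_{i\alpha}$ is an arbitrary power series, homogeneous of degree $\deg\Phi_i-|\alpha|(c,\chi_L)$. Setting $u=1$ identifies such series with the semi-invariant series $h_{i\alpha}(x)$ of the same character and of weight at least $d_i-|\alpha|c$.

In the ring defined by \eqref{eq} the sequence $(t,u)$ is regular, so $u$ is not a zero divisor. This ring is therefore the extended Rees algebra of the filtration by the weights $(\sigma,c,\dots,c)$ on
$$\C[[x,t]]\big/\big(\f_i+\textstyle\sum t^\alpha h_{i\alpha}\big).$$
Its subrings indexed by the non-negative multiples of $L$ and of $-E$ have the same $\Proj$. The first gives $X$ over the completion of $Z$, and the second gives the weighted blow-up. The converse follows from Lemma \ref{artin}.
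\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
If $Z$ is smooth, the small morphism $X^+\to Z$ is an isomorphism. By Corollary \ref{restrict}, $W=Y^+$ is then a terminal complete intersection in $Z$. In particular it has index one.

A) Let $f$ contract a divisor onto $\Gamma$, and let $Y$ be a general threefold section. The fibres of $g$ have dimension at most one, and $g(E_Y)=\Gamma$ by Corollary \ref{restrict}. There is exactly one exceptional divisor $E$ over $\Gamma$, and $K_Y=g^*K_W+E$. As $-E$ is ample, $E=E_Y$. Since $L$ is trivial on $Z$ after shrinking, we have $L\sim-bE$ on $Y$. Then $H^0(Y,L)=I^{(b)}_{\Gamma/W}$, and Theorem \ref{flips}.A describes $f$.

Conversely, given $W$, $Y$ and $b$, equations $t_1,\dots,t_k$ of $W$ make $Z$ an extension of $Y^+=W$, and we apply the same theorem with $L=-bE$. The resulting exceptional locus has pure codimension one, as $Z$ is smooth. It lies over $\Gamma$, and its fibres have dimension at most $n-2$. Over the generic point of $\Gamma$ the morphism is the blow-up with weights $(1,1,b,\dots,b)$. Hence $E_X$ is a prime divisor.

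B) We may assume $r=1$. Since $W$ is a singular hypersurface, the linear parts of the $\f_i$ have rank $s-1$. So the germ in Theorem \ref{points} is smooth if and only if $\sum_i\lambda_ih_{i\alpha}(0)\ne0$ for some $\alpha$ with $|\alpha|=1$. Such an $h_{i\alpha}$ may have a constant term exactly when $d_i\le c$. This gives the condition $c\ge d$.

Now let $s=1$ and write the equation as $\f_1+\sum t_j\psi_j(x,t)=0$, with $\psi_1(0)\ne0$. Replace $t_1$ by $-\sum t_j\psi_j$. This change of coordinates fixes the $x_j$ and preserves the ideal $(t)$, hence it preserves the weight filtration. It gives the normal form $t_1=\f_1(x)$.

If $c=d$ we can eliminate $t_1$, and $f$ is a weighted blow-up of $\C^n$. If $c>d$, the associated graded ring of the weight filtration is $\C[x,t]/(\f_1^0)$. It is a domain, so the filtration is that of the exceptional divisor. It is singular, whereas for a weighted blow-up of $\C^n$ this ring is a polynomial ring.
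\end{proof}

\begin{example}
Let $g$ be the blow-up of the ordinary double point $x_1x_2+x_3x_4=0$, so that $\sigma=(1,1,1,1)$ and $d=2$. For every $c\ge2$ we get a divisorial contraction of a terminal $n$-fold to a smooth point, with $\tau=n-3+1/c$. For $c\ge3$ it is not a weighted blow-up of $\C^n$, and its exceptional divisor is a cone over $(\PP^1\times\PP^1,\cO(c,c))$. So the smoothness of the threefold section cannot be dropped from \cite[Theorem 1.2.A]{AT16}.
\end{example}

\begin{remark}
Proposition \ref{terminal} and the second half of the proof of Theorem \ref{cone} work for $Y$ of any dimension. Thus every birational Fano--Mori contraction of a terminal fourfold is a section of a contraction with $\tau>n-4$, for each $n\ge5$. A classification in the next range of nef-values would therefore have to include all terminal fourfold flips and divisorial contractions.
\end{remark}

\end{document}
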